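# Auditing the Expert with Her Own Evidence: The Price of Expertise in Large Datasets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer commissions evidence on $N$ questions from one expert. She has a private prior on each question, privately chooses what to search for and how hard, and has limited liability. The buyer has no ground truth and no second expert. We allow any finite number of states, any finite decision problem, and general search costs and distributions of expertise. When the first unit of search is free, every deterministic contract wastes a fixed amount per question, however large $N$ is. Randomized contracts remove this waste by using the expert's own evidence to audit her reports. The minimum cost over all contracts is the first-best cost plus $(\sigma+o(1))\sqrt{N\log N}$. The constant $\sigma$ is the smallest standard deviation of a rent schedule that supports efficient search. It also measures the most the expert can gain by feigning ignorance, per unit of statistical visibility.

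## 1 Introduction

Expert-validated data are bought in bulk. A laboratory building an evaluation benchmark sends a specialist hundreds of items, and a publisher sends a fact-checker hundreds of claims. On each item the specialist has an opinion before she starts, and costly work may turn that opinion into proof. Often the buyer can check a proof but cannot produce one. How much does he lose by observing neither what the expert knows nor what she does?

Zou (2026) identifies the central difficulty. The buyer wants the expert to look for evidence that would overturn her opinion, while she prefers to look for evidence that she expects to find. Zou derives the optimal deterministic contract for one question with two states, two actions, uniform expertise and quadratic cost. That contract sends many experts in the wrong direction. He leaves richer state and action spaces as an open problem.

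We study Zou's search technology with arbitrary finite state and action spaces, general costs and distributions, and $N$ questions, which we call tasks. We first show that his conflict is general. If the first unit of search is free, then in every nontrivial decision problem every deterministic contract is inefficient by a constant per task. Linking payments across tasks cannot remove the loss.

The conflict disappears once the buyer can randomize. After the expert reports, he occasionally replaces her assignment with a large prize for proving a randomly chosen state. She then searches at full effort, and she wins exactly when that state is true. This *self-audit* lets the buyer settle bets on a state that he never observes. The bets discipline her reports, and ordinary bounties direct her search. Even on a single task in Zou's environment, self-audits nearly triple the buyer's gain from search when search is expensive.

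Our main result, Theorem 1, determines the buyer's minimum cost over all contracts:
$$
\mathrm{OPT}_N=N\cdot(\text{first-best cost per task})+(\sigma+o(1))\sqrt{N\log N}.
$$
A simple contract attains this value. It adds up bounties and bets, audits about $\sqrt N$ tasks, subtracts a deductible, and pays the positive part. In Zou's environment with cost $kq^2/2$ and $k\ge1$, the constant is $\sigma=1/(12\sqrt5\,k)$.

The lower bound rests on a deviation that no evidence can expose. The expert reports a coarser, but still calibrated, version of her beliefs. She then uses what she has concealed to deliver the same distribution of evidence with less effort. The only trace is a shift in the distribution of her reports. The buyer cannot afford to react to shifts below a threshold of order $\sqrt{\log N/N}$, because honest experts produce them too often. A duality argument shows that the best such deviation matches the best contract, including the constant.

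**Related literature.** The closest work is Zou (2026), from which we take the technology and the question. Earlier work on paying for information acquisition includes Osband (1989), Yoder (2022) and Whitmeyer and Zhang (2023). Ben-Porath, Dekel and Lipman (2026) give a general framework for evidence acquisition. Gottlieb and Moreira (2022) study pooling under adverse selection, moral hazard and limited liability.

A second body of work concerns aggregation. Bundling many goods extracts nearly all surplus (Armstrong, 1999; Bakos and Brynjolfsson, 1999). Linking tasks relaxes limited liability (Laux, 2001; Saig, Talgam-Cohen and Tolkowsky, 2026) and reporting constraints (Jackson and Sonnenschein, 2007). Our deductible comes from this tradition, although Proposition 1 shows that aggregation alone fails here. The form of our theorem follows Frick, Iijima and Ishii (2024), who obtain a sharp $\sqrt{\log n/n}$ rate for a monopolist with $n$ signals about a buyer. Their problem has no hidden action, and their constant comes from the standard deviation of the value of the grand bundle. Our constant solves a design problem of its own, and our lower bound uses a joint deviation in reports and effort.

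A third body of work concerns monitoring. Rare checks with large stakes go back to Becker (1968), and related lotteries arise in the randomized menus of Castiglioni, Marchesi and Gatti (2023). Rahman (2012) disciplines a monitor with random tests whose answers the principal knows, whereas our principal knows no answers. Our bets are proper scoring rules (Savage, 1971). Our duality is a quantitative relative of the conditions on undetectable deviations in Rochet (1987) and Rahman (2011).

**Organization.** Section 2 sets out the model, and Section 3 treats the first best and deterministic contracts. Section 4 derives the main result, and Section 5 discusses its limits. The appendices contain the proofs.

## 2 Model

A principal (he) hires an agent (she) for $N$ tasks. Each task has an unobserved state in a finite set $\Theta$, with $n=|\Theta|\ge2$. On each task the principal takes an action $a$ from a finite set and loses $\ell(a,\theta)$. We normalize $\min_a\ell(a,\theta)=0$ for every $\theta$, and write $\ell_a=\ell(a,\cdot)$ and $\bar\ell=\max\ell$. Let $\Delta$ be the simplex of beliefs and $\Delta^\circ$ its relative interior.

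**Expertise.** The agent privately observes priors $\nu_1,\dots,\nu_N\in\Delta^\circ$, drawn independently from a known distribution $F$. Given this profile, the states are independent and the state of task $t$ has law $\nu_t$. When the task index is omitted, $\nu_i$ denotes the probability of state $i$. We maintain the following condition, which holds for any bounded positive density.

**Assumption 1.** $F$ has full support on $\Delta$, and $F\{\nu:\min_i\nu_i\le s\}=O(s)$ as $s\downarrow0$.

**Discovery.** On each task the agent privately chooses one target $i\in\Theta$ and an effort $q\in[0,1]$. If the state is $i$, she obtains a certificate of it with probability $q$, independently across tasks. In every other case she obtains nothing. Certificates can be hidden but not forged.

Effort costs $c(q)$, where $c$ is continuously differentiable and strictly convex, with $c(0)=0$ and $c'(0)\ge0$. For $x\ge0$, let
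$$
\varphi(x)=\max_{q\in[0,1]}\{xq-c(q)\},
$$
and let $\hat q(x)$ be the maximizer. A bounty $W$ for certificate $i$ is worth $\varphi(\nu_iW)$ to the agent.

**Contracts and payoffs.** A contract consists of a message space and, for each message, a lottery over wage schedules
$$w:(\Theta\cup\{\emptyset\})^N\to\mathbb R_+.$$
The agent sends a message and sees the realized schedule. She then chooses all targets and efforts, observes the results, and decides what to disclose. Finally the principal pays the wage and takes his ex post optimal actions. A contract is *deterministic* if all its lotteries are degenerate.

The agent maximizes her expected wage minus total effort cost. Her payoff $U$ is nonnegative at every profile, since she can stay idle.

**The principal's problem.** The principal's cost is his expected total decision loss plus the expected wage. Let $\mathrm{OPT}_N$ be its infimum over contracts and best responses, and let $\mathrm{OPT}^{\det}_N$ be the infimum over deterministic contracts.

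We call the case $\Theta=\{0,1\}$, $\ell(a,\theta)=\mathbf 1\{a\ne\theta\}$, $c(q)=kq^2/2$ the *binary model*. Zou (2026) computes $\mathrm{OPT}_1^{\det}$ in the binary model with uniform $F$.

## 3 Benchmark Analysis: First Best and Deterministic Contracts

**First best.** A *plan* $(a,i,q)$ searches state $i$ with effort $q$. It takes the best action for $i$ after a certificate, and the default action $a$ otherwise. Its social cost and the first-best cost are
$$
S(\nu;a,i,q)=\nu\cdot\ell_a-q\nu_i\ell(a,i)+c(q),
$$
$$
K(\nu)=\min_{a,i,q}S(\nu;a,i,q)=\min_{a,i}\{\nu\cdot\ell_a-\varphi(\nu_i\ell(a,i))\}.
$$
Let $\bar K=\mathbb E K(\nu)$, and let $L(\nu)=\min_a\nu\cdot\ell_a$ be the loss without search. We assume $\Gamma:=\mathbb E[L-K]>0$. Otherwise unpaid reports already attain the first best.

Fix a measurable selection $(a(\nu),i(\nu),q(\nu))$ of efficient plans, with $q(\nu)\in\{0,1\}$ whenever this is possible. The next condition is needed only for the sharp lower bound.

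**Assumption 2.** For $F$-almost every $\nu$ with $0<q(\nu)<1$, all efficient plans have the same target and effort.

With quadratic cost and a density for $F$, it holds for every decision problem with $n\ge3$, and also in the binary model (Appendix B).

The inefficiency of a search is $I(\nu,i,q)=\min_aS(\nu;a,i,q)-K(\nu)\ge0$. The principal pays for both inefficiency and rent.

**Lemma 1.** *Under any contract and best response, the principal's cost is at least*
$$
N\bar K+\mathbb E\sum_tI(\nu_t,i_t,q_t)+\mathbb EU .
$$

**Deterministic contracts.** Zou's conflict over the direction of search extends to all decision problems and survives the linking of tasks.

**Proposition 1.** *Suppose $c'(0)=0$ and no action is optimal in every state. There is $\gamma>0$ such that $\mathrm{OPT}_N^{\det}\ge N(\bar K+\gamma)$ for every $N$.*

An agent who is nearly sure of one state should search for another. An agent who is nearly sure of that other state can deliver the same evidence more cheaply, so she must earn more. With finitely many states, these comparisons run in a cycle.

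## 4 Optimal Contract for Large Datasets

**Self-audits.** Define $\chi(x)=\varphi(x)-x+c(1)$. Then
$$
0\le\chi(x)\le c(1),\qquad \chi(x)=0\ \text{ for }x\ge c'(1). \tag{1}
$$
Hence a prize $b/\varepsilon$ for certificate $j$, offered with probability $\varepsilon$, is worth $b\nu_j+O(\varepsilon)$. It acts as a payment of $b$ in state $j$, and it leaves search undisturbed with probability $1-\varepsilon$.

**Proposition 2.** *Let $N=1$.*

*(i) There are contracts whose expected inefficiency is arbitrarily small.*

*(ii) In the binary model with uniform $F$ and $k\ge1/11$, we have $\mathrm{OPT}_1\le\frac14-\frac1{264k}$. By comparison, $\mathrm{OPT}_1^{\det}=\frac14-\frac{1+o(1)}{768k}$ as $k\to\infty$.*

The cost without search in part (ii) is $\frac14$. Zou's optimal contract for large $k$ rewards only one state. The contract behind (ii) treats the states symmetrically, and in the limit every type searches her less likely state.

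**Rent schedules.** We next ask what rents are needed to support efficient search. Interior effort at a prior $\mu$ pins down the bounty at $\ell(a(\mu),i(\mu))$, whereas corner effort does not. Accordingly, define
$$
g_\mu(\nu)=\begin{cases}\varphi\big(\nu_{i(\mu)}\,\ell(a(\mu),i(\mu))\big),&0<q(\mu)<1,\\ 0,&q(\mu)\in\{0,1\}.\end{cases}
$$
Only finitely many distinct functions $g_\mu$ occur. A *rent schedule* is a convex function $u:\Delta^\circ\to\mathbb R$ in $L^2(F)$ such that, for $F$-almost every $\mu$, some bet $b\in\mathbb R^n$ satisfies
$$
u(\nu)\ge b\cdot\nu+g_\mu(\nu)\quad\text{for all }\nu\in\Delta^\circ,\text{ with equality at }\nu=\mu. \tag{IC}
$$
For example, $u=-K$ is a rent schedule. It makes the agent the residual claimant. Writing $\operatorname{sd}$ for standard deviation under $F$, define the *price of expertise* as
$$
\sigma=\inf\{\operatorname{sd}(u):u\text{ is a rent schedule}\}. \tag{2}
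$$

A rent schedule may require unbounded bets, and it may leave the agent indifferent between good and bad choices. The next lemma repairs both defects at little cost. An *option* $o=(\mu,a,i,q,W,b)$ consists of a report $\mu\in\Delta$, a plan, a bounty $W\ge0$, and a bet $b\in[1,\infty)^n$.

**Lemma 2 (A bounded menu with strict incentives).** *For every $\delta>0$ there are $\eta\in(0,1)$, a continuous $v:\Delta\to\mathbb R$ with $\operatorname{sd}(v)\le\sigma+\delta$, and a compact set $\mathcal M$ of options with the following properties. Define the regret $r(\nu,o)=v(\nu)-b\cdot\nu-\varphi(\nu_iW)$.*

*(a) Every $\nu\in\Delta$ has an option in $\mathcal M$ with $\mu=\nu$ and $r(\nu,o)=0$.*

*(b) For all $\nu\in\Delta$ and $o\in\mathcal M$, $\ r(\nu,o)\ge\eta|\nu-\mu|^2+\eta[S(\nu;a,i,q)-K(\nu)]$.*

*(c) For all $o\in\mathcal M$ and $y\in[0,1]$, $\ (W-\ell(a,i))(q-y)\ge0$.*

**The contract.** Let $\varepsilon=N^{-1/2}$ and $\Lambda_N=\sqrt{N\log N}$. The agent picks an option from $\mathcal M$ for each task. Each task is then audited independently with probability $\varepsilon$, for a uniformly drawn state $j$. A task with disclosure $e$ earns the score
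$$
X=\begin{cases}b\cdot\mu+W\mathbf 1\{e=i\}&\text{if it is not audited},\\ P_j(\mathbf 1\{e=j\}-\mu_j)+c(1)&\text{if it is audited for }j,\end{cases}
\qquad P_j=\frac{n(1-\varepsilon)b_j}{\varepsilon}.
$$
The wage is
$$
w=\Big(\sum_tX_t-D\Big)_+,\qquad D=(1-\varepsilon)N\,\mathbb Ev-(\operatorname{sd}(v)+2\delta)\Lambda_N. \tag{3}
$$
Centering the audit prize at the reported probability matters. Without it, an unlucky draw of audits would lead an honest agent to abandon the whole job.

**Proposition 3.** *Contract (3) costs at most $N\bar K+(\sigma+3\delta)\Lambda_N+O(\sqrt N)$.*

**Feigned ignorance.** A *coarsening* is a bounded measurable function $\lambda(\nu,\mu)\ge0$ such that
$$
\int\lambda(\nu,\mu)(\nu-\mu)\,dF(\nu)=0\quad\text{for every }\mu. \tag{4}
$$
It gives the rate at which true priors $\nu$ are replaced by pretended priors $\mu$. Condition (4) keeps the pretended priors calibrated. Define
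$$
\operatorname{out}(\nu)=\int\lambda(\nu,\mu)\,dF(\mu),\qquad \operatorname{in}(\mu)=\int\lambda(\nu,\mu)\,dF(\nu),\qquad \psi_\lambda=\operatorname{out}-\operatorname{in},
$$
$$
G(\lambda)=\iint\lambda(\nu,\mu)\,[g_\mu(\nu)-g_\mu(\mu)]\,dF(\nu)\,dF(\mu).
$$
The gain $G(\lambda)$ is the rate at which the agent saves cost by shifting effort toward tasks she privately knows to be promising. The norm $\|\psi_\lambda\|$ in $L^2(F)$ measures how visibly her reports depart from $F$.

**Lemma 3 (Rent from feigned ignorance).** *Suppose Assumption 2 holds, and let $s=\liminf_N(\mathrm{OPT}_N-N\bar K)/\Lambda_N$. Then $G(\lambda)\le s\|\psi_\lambda\|$ for every coarsening $\lambda$.*

**Lemma 4 (Duality).** *If $s\ge0$ and $G(\lambda)\le s\|\psi_\lambda\|$ for every coarsening, then some rent schedule has standard deviation at most $s$.*

Together these lemmas show that no contract improves on the constant in Proposition 3.

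**Theorem 1 (The price of expertise).** *Under Assumptions 1 and 2,*
$$
\mathrm{OPT}_N=N\bar K+(\sigma+o(1))\sqrt{N\log N},
$$
*and contracts of the form (3) attain this expansion. Moreover,*
$$
\sigma=\min_{u\text{ a rent schedule}}\operatorname{sd}(u)=\sup_{\lambda:\ \|\psi_\lambda\|>0}\frac{G(\lambda)}{\|\psi_\lambda\|},
$$
*and $\sigma>0$ if and only if $0<q(\nu)<1$ with positive probability. Without Assumption 2 the upper bound remains valid, so $\mathrm{OPT}_N/N\to\bar K$.*

The second term is due to private expertise. If the priors were observed and only search were hidden, the cost would be $N\bar K+O(1)$ (Appendix C.2).

**Proposition 4 (Computing the price).** *Let $c(q)=kq^2/2$.*

*(i) For any number of states, $\sigma\le\frac{\bar\ell^2}{2k}\operatorname{sd}(|\nu|^2)\le\frac{\bar\ell^2}{4k}$.*

*(ii) In the binary model with $k\ge1$, let $p$ be the prior probability of state $1$. Then*
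$$
\sigma=\frac1{2k}\min_{\beta\in\mathbb R}\operatorname{sd}(p^2-\beta p).
$$
*For uniform $F$, this gives $\sigma=1/(12\sqrt5\,k)$.*

Making the agent the residual claimant can be far from optimal. In the uniform binary model, $\operatorname{sd}(K)$ tends to a positive limit as $k\to\infty$, while $\sigma$ tends to zero.

The first-best limit does not depend on the agent choosing all her searches at once.

**Proposition 5.** *Suppose the agent may search the tasks one at a time, in any order, observing results as she goes. Contract (3) with $D=(1-\varepsilon)N\mathbb Ev-2N^{7/8}$ then costs at most $N\bar K+O(N^{7/8})$.*

## 5 Conclusion

Under deterministic contracts, private expertise misdirects search at every scale. A buyer who can randomize obtains nearly efficient search without any outside source of truth. On a large dataset he pays nearly the first-best cost, and the leading excess cost is the rent from feigned ignorance.

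We have not characterized the exact optimum at a fixed $N$. The sharp constant is proved for simultaneous search, and the contracts rely on risk neutrality and on commitment to a lottery. The optimal rate under sequential search remains open, as does the case of an expert who cares about the decision.

## Appendix A. Proofs of the benchmark results

### A.1 Proof of Lemma 1

Reveal the priors, searches and acquired certificates to the principal. This can only lower his decision loss. Given the priors, the message, the schedule and the searches, the pairs of state and search result are independent across tasks. His minimal loss on task $t$, plus $c(q_t)$, is therefore $K(\nu_t)+I(\nu_t,i_t,q_t)$. The expected wage equals $\mathbb EU+\mathbb E\sum_tc(q_t)$. ∎

### A.2 Proof of Proposition 1

At an interior prior, every default $a$ has a target with $\nu_i\ell(a,i)>0$. Since $c'(0)=0$, every efficient plan has $q>0$, and hence $\ell(a,i)>0$.

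Fix $\theta$, and let $\ell_0$ be the smallest positive loss. If $\nu_\theta>\frac12$ and an efficient plan targets $\theta$, then
$$K(\nu)\ge\min_q\{\tfrac12(1-q)\ell_0+c(q)\}>0.$$
But $K(\nu)\le\bar\ell(1-\nu_\theta)$, so this cannot happen near the vertex $\theta$. Choose a closed ball $O_\theta\subset\Delta^\circ$ near that vertex, on which $\nu_\theta>\frac12$. By compactness, there is $\gamma_0>0$ such that, for every $\theta$ and $\nu\in O_\theta$, we have $I(\nu,i,q)\ge\gamma_0$ whenever $q=0$ or $i=\theta$.

Fix a deterministic contract, a task $t$, and the priors on the other tasks. Suppose that every $O_\theta$ contains a prior $\nu^\theta$ with an optimal pure strategy that puts positive effort on a target other than $\theta$ on task $t$. Choose $\theta$ for which $\nu^\theta$ has the highest payoff, and let $(i,q)$ be its search. Then $\nu^\theta_i<\frac12<\nu^i_i$. Type $\nu^i$ can copy this strategy with effort $q\nu_i^\theta/\nu_i^i<q$ on task $t$. She obtains the same distribution of wages at strictly lower cost, which contradicts the choice of $\theta$.

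Thus, for some $\theta$, every optimal strategy of every type in $O_\theta$ has inefficiency at least $\gamma_0$ on task $t$. Integrate over the other priors and sum over tasks. Lemma 1 gives the result with $\gamma=\gamma_0\min_\theta F(O_\theta)$. ∎

## Appendix B. Single-task contracts and quadratic cost

### B.1 Proof of Proposition 2

(i) The agent names $(a,i)$. With probability $1-\varepsilon$ she is offered $\ell(a,i)$ for certificate $i$. Otherwise a uniform $j$ is drawn, and she is offered $n(1-\varepsilon)(\bar\ell-\ell(a,j))/\varepsilon$ for certificate $j$. By (1), her payoff from $(a,i)$ is
$$
(1-\varepsilon)\big[\bar\ell-\min_qS(\nu;a,i,q)\big],
$$
up to an error in $[-\varepsilon c(1),0]$. When she is not audited, she chooses the effort that attains this minimum. Her inefficiency is then at most $\varepsilon c(1)/(1-\varepsilon)$, and audits add $O(\varepsilon)$.

(ii) Let $p$ be the probability of state $1$, and set $W=1/11$ and $P=W^2/(2k\varepsilon)$. The agent names a state. With probability $1-\varepsilon$ she is offered $W$ for its certificate. Otherwise she is offered $P$ for the other certificate. If $m:=\min\{p,1-p\}\ge k/P$, her gain from naming state $1$ rather than state $0$ is
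$$
(1-\varepsilon)\frac{W^2(2p-1)}{2k}+\varepsilon P(1-2p)=\frac{\varepsilon W^2(1-2p)}{2k}.
$$
She therefore names the less likely state. Expected payments are uniformly bounded, so the remaining types are negligible as $\varepsilon\to0$. The limiting cost is at most
$$
\mathbb E\Big[m-\frac{m^2W}k+\frac{m^2W^2}k+\frac{(1-m)W^2}{2k}\Big]=\frac14-\frac{2W-11W^2}{24k}=\frac14-\frac1{264k}.
$$
For large $k$, Zou (2026, Theorem 1 and its proof) shows that $\mathrm{OPT}^{\det}_1=(3-5t+4t^2)/6$, where $t\in(\frac12,\frac58)$ solves $k=t^5/(2(2t-1))$. Hence $t-\frac12\sim1/(128k)$, which gives the stated expansion. ∎

### B.2 Verification of Assumption 2

Let the cost be quadratic and let $F$ have a density. If $q(\nu)$ is interior, then by our selection so is the effort of every efficient plan. Such a plan costs $\nu\cdot\ell_a-\nu_i^2\ell(a,i)^2/(2k)$, with $\ell(a,i)>0$.

If two of these polynomials agree on a set of positive measure, they agree on $\Delta$. For $n\ge3$, comparing quadratic terms forces the same target and the same bounty, and hence the same effort. In the binary model, both targets can have interior effort only if $k>\frac12$. Their cost difference $(2p-1)(1-\frac1{2k})$ then vanishes only at $p=\frac12$. ∎

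### B.3 Proof of Proposition 4

(i) Let $u=\bar\ell^2|\nu|^2/(2k)$. Since $\varphi'$ is $1/k$-Lipschitz, every $u-g_\mu$ is convex, so (IC) holds. Also $\operatorname{sd}(|\nu|^2)\le\frac12$.

(ii) For $k\ge1$, efficient effort is interior, and each $g_\mu$ equals $p^2/(2k)$ plus an affine function. By continuity and full support, (IC) holds exactly when $u-p^2/(2k)$ is convex.

Let $\pi$ be the monic quadratic orthogonal to $1$ and $p$ in $L^2(F)$. It has two roots in $(0,1)$ and is negative exactly between them. The rent schedules are the functions $\pi/(2k)+h$ with $h$ convex and square-integrable. Let $h_0$ be the affine function that agrees with $h$ at the two roots. Then $\pi\,(h-h_0)\ge0$ pointwise, so $\operatorname{Cov}(\pi,h)\ge0$. The variance is therefore minimized by $h=0$, and $\operatorname{sd}(\pi)=\min_\beta\operatorname{sd}(p^2-\beta p)$.

For uniform $F$, we have $\pi=p^2-p+\frac16$ and $\mathbb E\pi^2=\frac1{180}$. ∎

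## Appendix C. Proof of the upper bound

### C.1 Proof of Lemma 2

Take a rent schedule $u$ with $\operatorname{sd}(u)<\sigma+\delta/3$. It is convex on a bounded set and hence bounded below, so we may assume $u\ge0$. Let $T\subset\Delta^\circ$ be a set of full measure on which (IC) holds. This set is dense in $\Delta$. Each report $\mu\in T$ receives the plan $(a,i,q)=(a(\mu),i(\mu),q(\mu))$. For small $\rho>0$, write $\Delta_\rho=\{\nu:\min_j\nu_j\ge\rho\}$.

*Step 1: options away from the boundary.* For $\mu\in T\cap\Delta_\rho$, start from the bet $b$ in (IC).

- If $0<q<1$, set $W=\ell(a,i)$.
- If $q=0$, set $W=0$.
- If $q=1$, set $W=\max\{\bar\ell,c'(1)/\rho\}$, and replace $b\cdot\nu$ by $b\cdot\nu-\nu_iW+c(1)$.

Property (c) holds in each case. By (1), the function $f_\mu(\nu)=b\cdot\nu+\varphi(\nu_iW)$ satisfies
$$
f_\mu(\mu)=u(\mu),\qquad f_\mu\le u\ \text{ on }\Delta_\rho,\qquad f_\mu\le u+c(1)\ \text{ on }\Delta^\circ .
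$$
The affine functions $b\cdot\nu$ are uniformly bounded above on $\Delta_{\rho/2}$, and uniformly bounded below at their own points $\mu\in\Delta_\rho$. Hence the bets are bounded. It follows that $u_\rho=\max\{0,\sup_\mu f_\mu\}$ is convex and Lipschitz on $\Delta$. It equals $u$ on $T\cap\Delta_\rho$ and is at most $u+c(1)$ on $\Delta^\circ$.

*Step 2: options near the boundary.* Define
$$
h(\nu)=u_\rho(\nu)+\bar\ell\,\big(2-\min_j\nu_j/\rho\big)_+,\qquad v_\rho=\max\{u_\rho,\,h-K\}.
$$
The function $h$ is convex and Lipschitz. Since $0\le K\le\bar\ell$, we have $v_\rho=u_\rho$ on $\Delta_{2\rho}$ and $v_\rho=h-K$ outside $\Delta_\rho$. Also $0\le v_\rho\le u+c(1)+2\bar\ell$. By dominated convergence, $v_\rho\to u$ in $L^2(F)$ as $\rho\to0$. Fix $\rho$ with $\operatorname{sd}(v_\rho)<\sigma+2\delta/3$.

If $\mu\in T$ and $v_\rho(\mu)=h(\mu)-K(\mu)$, give $\mu$ the bounty $W=\ell(a,i)$, which satisfies (c). Let $b\cdot\nu$ be a supporting affine function of $h$ at $\mu$, minus $\nu\cdot\ell_a$. Every other $\mu\in T$ lies in $\Delta_\rho$ and keeps its option from Step 1. The options are bounded, and in both cases
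$$
b\cdot\nu+\varphi(\nu_iW)\le v_\rho(\nu)\ \text{ on }\Delta,\quad\text{with equality at }\mu .
$$

*Step 3: strict incentives.* Let $v=v_\rho+\eta(|\nu|^2-K)$, with $\eta$ small enough that $\operatorname{sd}(v)\le\sigma+\delta$. Add to each bet the affine function
$$\eta\,[2\mu\cdot\nu-|\mu|^2-S(\nu;a,i,q)].$$
This gives (b), and it gives (a) for $\nu\in T$. Add a common constant to $v$ and to all bets so that $b\ge1$.

Let $\mathcal M$ be the closure of the resulting set of options. Properties (b), (c) and $r(\mu,o)=0$ pass to limits. Density of $T$ gives (a). ∎

### C.2 Proof of Proposition 3

Throughout, $N$ is large, and $C$ denotes constants independent of $N$, the priors and the strategy. The wage is nondecreasing in disclosure, so we select full disclosure. A best response exists by compactness and continuity.

*Step 1: the untruncated score.* Fix the priors and the chosen options, and write $Z=\sum_tX_t-D$. Given the draw of audits, let $y_t$ be the maximum of $\mathbb EX_t-c(q_t)$ over searches on task $t$:
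$$
y_t=\begin{cases}b\cdot\mu+\varphi(\nu_iW)&\text{if not audited},\\ P_j(\nu_j-\mu_j)+\chi(\nu_jP_j)&\text{if audited for }j.\end{cases}
$$
Define $Y=\sum_ty_t-D$, and
$$
x=(1-\varepsilon)\sum_tv(\nu_t)-D,\qquad R=(1-\varepsilon)\sum_tr(\nu_t,o_t).
$$
Let $B$ be $\varepsilon c(1)$ times the number of tasks whose prior has a coordinate below $c'(1)\varepsilon$. Then $B\le c(1)\sqrt N$, and $\mathbb EB=O(1)$ by Assumption 1.

Since $P_j\ge1/\varepsilon$, averaging over draws and using (1) gives
$$
x-R\le\mathbb EY\le x-R+B. \tag{5}
$$
The variable $y_t$ differs from its unaudited value with probability at most $\varepsilon$, and by at most $C(1+|\nu_t-\mu_t|/\varepsilon)$. Independence and Lemma 2(b) give
$$
\operatorname{Var}Y\le C\sqrt N\,(R+1). \tag{6}
$$

Now fix also a draw and the searches. Let $\kappa=\sum_tc(q_t)$, and define the shortfalls $Q_t=y_t-\mathbb EX_t+c(q_t)\ge0$, with $Q=\sum_tQ_t$. The mean of $Z$ is $m=Y-Q+\kappa$.

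On an unaudited task, let $\tilde q=q_t$ if the agent searches the option's target $i$, and $\tilde q=0$ otherwise. If the principal uses the option's default action, decision loss plus effort cost is at most
$$s_t=\nu\cdot\ell_a-\tilde q\nu_i\ell(a,i)+c(q_t).$$
By Lemma 2(c),
$$
s_t-S(\nu;a,i,q)\le\nu_iW(q-\tilde q)+c(q_t)-c(q)\le Q_t .
$$
Together with Lemma 2(b), this yields
$$
\sum_{t\text{ unaudited}}[s_t-K(\nu_t)]\le\frac2\eta(R+Q). \tag{7}
$$
The principal's ex post optimal actions do at least as well as the defaults.

*Step 2: typical profiles and normal draws.* Choose $0<\zeta\le\min\{\eta\Gamma/48,\ c(1)/2\}$ with $\bar\ell\,c^{-1}(2\zeta)\le\Gamma/8$. Call a profile *typical* if
$$
\delta\Lambda_N\le x\le\zeta N\quad\text{and}\quad\sum_t(L-K)(\nu_t)\ge\Gamma N/2 .
$$
By Bernstein's inequality,
$$
\Pr(x<\delta\Lambda_N)\le\exp\Big(-\frac{(\operatorname{sd}(v)+\delta)^2N\log N}{2N\operatorname{sd}(v)^2+C\Lambda_N}\Big)=o(N^{-1/2}).
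$$
The other two conditions fail with exponentially small probability. At any profile the principal's expected cost is at most $CN$, since $\mathbb E|X_t|\le C$ and $|D|\le CN$. Atypical profiles therefore contribute $o(\sqrt N)$.

Call a draw *normal* if at most $2\sqrt N$ tasks are audited and $Y\le\mathbb EY+\zeta N$. We have $|y_t|\le C\sqrt N$ and $\operatorname{Var}Y\le CN^{3/2}$. By Bernstein's inequality, a draw fails to be normal with probability at most $e^{-\sqrt N/C}$, whatever options are chosen.

*Step 3: incentives after the draw.* We claim that, at a typical profile and a normal draw, any searches give the agent
$$
\mathbb EZ_+-\kappa\le(Y-Q)_++\tfrac12. \tag{8}
$$
The scores are independent and their squared ranges sum to at most $CN^{3/2}$. Thus $\mathbb EZ_+\le m_++CN^{3/4}$. By Hoeffding's inequality, $\mathbb EZ_+\le m_++\frac12$ when $|m|\ge\zeta N$. There are three cases.

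- If $m\ge\zeta N$, the payoff is at most $m-\kappa+\frac12=Y-Q+\frac12$.
- If $m<\zeta N$ and $\kappa>2\zeta N$, the payoff is negative.
- If $\kappa\le2\zeta N$, Jensen's inequality gives $\bar\ell\sum_tq_t\le\Gamma N/8$. Since $s_t\ge L(\nu_t)-\bar\ell q_t$, the left side of (7) is at least $\Gamma N/2-2\bar\ell\sqrt N-\Gamma N/8\ge\Gamma N/4$. Hence $R+Q\ge6\zeta N$, and (5) gives
$$m\le x-R+B+\zeta N-Q+2\zeta N\le-\zeta N.$$
The payoff is then at most $\frac12$.

This proves (8). The agent can always secure $Y$ by choosing searches with $Q=0$. So at a normal draw with $Y\ge1$, her optimal searches have $Q\le\frac12$.

*Step 4: incentives before the draw.* Fix a typical profile. Truthful options have $R=0$, so $U\ge x$ by (5).

Consider now her optimal options. Use (8) on normal draws and $|Z|\le CN^{3/2}$ on the others. Then
$$
U-1\le\mathbb EY_+\le\tfrac12\Big(\mathbb EY+\sqrt{(\mathbb EY)^2+\operatorname{Var}Y}\Big).
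$$
Since $U-1>0$, this implies $4(U-1)(U-1-\mathbb EY)\le\operatorname{Var}Y$. We also have $U-1\ge\delta\Lambda_N-1$ and $\sqrt N=o(\Lambda_N)$. Hence (5) and (6) give
$$
U-1\le x-R+B+\tfrac12(R+1).
$$
Combining this with $U\ge x$, we obtain
$$
R\le2B+3,\qquad U\le x+B+\tfrac32. \tag{9}
$$
In particular $\mathbb EY\ge x/2+1$. Chebyshev's inequality and (6) give $\Pr(Y<1)\le C(B+1)/\sqrt N$.

*Step 5: total cost.* The principal's cost equals decision loss plus effort cost plus $U$. At a normal draw with $Y\ge1$, (7) and (9) bound the sum of the first two terms by $\sum_tK(\nu_t)+C\sqrt N$. At any other draw this sum is at most $CN$. The cost at a typical profile is therefore at most
$$
\sum_tK(\nu_t)+x+C\sqrt N(B+1).
$$
Finally, $\mathbb EB=O(1)$ and $\mathbb Ex_+\le(\sigma+3\delta)\Lambda_N+O(\sqrt N)$. ∎

*Observable priors.* If the principal sees the priors, he can assign the truthful options, audit nothing, and choose $D$ so that $Y=1$. Step 3 applies whenever $\sum_t(L-K)(\nu_t)\ge\Gamma N/2$, and gives $Q\le\frac12$ and $U\le\frac32$. The other profiles are exponentially rare. By (7), the cost is $N\bar K+O(1)$.

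### C.3 Proof of Proposition 5

Keep the notation of Step 1, with $Q$ and $\kappa$ now random. When a task is searched, its state is independent of earlier results. The scores minus their conditional means are therefore martingale differences, with total variance at most $CN^{3/2}$. Together with (5) and (6), this gives
$$Z-\kappa=x-R-Q+\xi,\qquad\mathbb E|\xi|\le CN^{3/4}.$$
Truthful options secure $x$, and $Z_+-\kappa\le(Z-\kappa)_+$. Hence
$$
x\le U\le\mathbb E(x-R-Q)_++CN^{3/4}.
$$
Suppose $x\ge N^{7/8}$. Then $U\le x+CN^{3/4}$ and $\mathbb E\min\{x,R+Q\}\le CN^{3/4}$. The left side of (7) is at most
$$\min\{CN,\ 2(R+Q)/\eta\}\le CN^{1/8}\min\{x,R+Q\},$$
so its expectation is $O(N^{7/8})$. Audited tasks add $O(\sqrt N)$. Finally, $\mathbb Ex_+=O(N^{7/8})$, and $\Pr(x<N^{7/8})=O(N^{-3/4})$ by Chebyshev's inequality. ∎

## Appendix D. Proof of Theorem 1

### D.1 Proof of Lemma 3

By Lemma 1 and Proposition 3, $0\le s<\infty$. For each $N$, fix a contract and a best response with cost at most $\mathrm{OPT}_N+1$. The same two results give
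$$
\mathbb E\sum_tI(\nu_t,i_t,q_t)=O(\Lambda_N). \tag{10}
$$
Fix a coarsening $\lambda$ and write $\psi=\psi_\lambda$, so that $\int\psi\,dF=0$. Choose $z>0$ with $z\|\psi\|<1$, and set $\tau=z\sqrt{\log N/N}$.

*Step 1: pretended priors.* Independently on each task, let the agent *move* her prior $\nu$ to $\mu$ with probability $\tau\lambda(\nu,\mu)\,dF(\mu)$, and otherwise set $\mu=\nu$. The pretended prior $\mu$ has density $1-\tau\psi$ with respect to $F$. Given $\mu$, the task is

- unmoved with probability $\dfrac{1-\tau\operatorname{out}(\mu)}{1-\tau\psi(\mu)}$, and
- moved from $\nu$ with probability $\dfrac{\tau\lambda(\nu,\mu)\,dF(\nu)}{1-\tau\psi(\mu)}$.

By (4), $\mathbb E[\nu\mid\mu]=\mu$. Let the agent follow the best response of the pretended profile. Write $(i_t,q_t)$ for the searches it prescribes and $\mathbb E_\tau$ for the resulting expectation.

*Step 2: prescribed search is still nearly efficient.* The likelihood ratio of the pretended profile relative to $F^N$ is $\mathcal L=\prod_t(1-\tau\psi(\mu_t))$. Since $\psi$ is bounded, a Taylor expansion gives
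$$
\mathbb E_\tau\log\mathcal L=\big(\tfrac12z^2\|\psi\|^2+o(1)\big)\log N,\qquad\operatorname{Var}_\tau\log\mathcal L=O(\log N).
$$
Pick $\beta$ with $\frac12z^2\|\psi\|^2<\beta<\frac12$. Then $\Pr_\tau(\mathcal L>N^\beta)\to0$. Since $I$ is bounded and nonnegative, (10) yields
$$
\mathbb E_\tau\sum_tI(\mu_t,i_t,q_t)\le N^\beta\,O(\Lambda_N)+o(N)=o(N). \tag{11}
$$

*Step 3: the same evidence at lower cost.* Consider a task with pretended prior $\mu$ and prescribed search $(i,q)$. The agent adjusts her effort if
$$0<q(\mu)<1,\qquad i=i(\mu),\qquad q\in[\sqrt\tau,1-\sqrt\tau].$$
In that case put $W=\ell(a(\mu),i)$. If the task was moved from $\nu$, she exerts $\hat q(\nu_iW)$. If it was unmoved, she exerts
$$
q'=q+\frac{\tau}{1-\tau\operatorname{out}(\mu)}\int\lambda(\nu,\mu)\Big[q-\frac{\nu_i}{\mu_i}\hat q(\nu_iW)\Big]dF(\nu).
$$
By (4), the integral is at most $\operatorname{in}(\mu)$ in absolute value. So $|q'-q|=O(\tau)$ uniformly, and $q'\in[0,1]$ for large $N$.

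Given $\mu$, the probability of a certificate is exactly $\mu_iq$. On adjusted tasks this follows from the definition of $q'$, and on the others from $\mathbb E[\nu\mid\mu]=\mu$.

Given the pretended profile, the moves are independent across tasks. They are also independent of the message, the schedule and the prescribed searches. The acquired certificates thus have the same joint law as for an agent whose true profile is the pretended one. Copying that agent's disclosure gives the same expected wage.

The expected cost saving on a task, given $(\mu,i,q)$, is $\tau J_N/(1-\tau\psi(\mu))$. Here $J_N=0$ on unadjusted tasks, and otherwise
$$
J_N(\mu,i,q)=(1-\tau\operatorname{out}(\mu))\frac{c(q)-c(q')}\tau+\int\lambda(\nu,\mu)\big[c(q)-c(\hat q(\nu_iW))\big]dF(\nu).
$$
These functions are uniformly bounded.

*Step 4: the limiting saving.* Suppose $0<q(\mu)<1$, so that $c'(q(\mu))=\mu_iW$. If $i=i(\mu)$, $q\to q(\mu)$ and $N\to\infty$, then
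$$
J_N\to\int\lambda(\nu,\mu)\big[\varphi(\nu_iW)-\varphi(\mu_iW)\big]dF(\nu)=:J(\mu).
$$
If $q(\mu)\in\{0,1\}$, set $J(\mu)=0$, which equals $J_N$. Then $\int J\,dF=G(\lambda)$.

By (11), there are $\delta_N\to0$ such that a uniformly drawn task has $I\le\delta_N$ with probability tending to one. By Assumption 2 and the continuity of $I(\mu,i,\cdot)$ on $[0,1]$,
$$
\sup\{|J_N(\mu,i,q)-J(\mu)|:I(\mu,i,q)\le\delta_N\}\to0\quad\text{for almost every }\mu .
$$
By bounded convergence, the total expected saving is $N\tau(G(\lambda)+o(1))$.

The deviation cannot be profitable, and $U\ge0$ at every profile. Therefore
$$
\mathbb EU\ge\mathbb E_\tau U(\mu_1,\dots,\mu_N)+N\tau(G(\lambda)+o(1))\ge z\Lambda_N(G(\lambda)+o(1)).
$$
Lemma 1 gives $s\ge zG(\lambda)$. Let $z\uparrow1/\|\psi\|$, or $z\to\infty$ if $\|\psi\|=0$. ∎

### D.2 Proof of Lemma 4

*Step 1: separation.* In $L^2(F)\times\mathbb R$, the convex cone $\{(\psi_\lambda,y):\lambda\text{ a coarsening},\ y\le G(\lambda)\}$ is disjoint from the open convex cone $\{(\psi,y):y>s\|\psi\|\}$. By the Hahn–Banach theorem, some continuous linear functional is nonpositive on the first cone and positive on the second.

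The second cone contains $(0,1)$, so we may write the functional as $y-\langle u,\psi\rangle$. Positivity on that cone gives $\|u\|\le s$. Nonpositivity on the first gives, for every coarsening,
$$
\iint\lambda(\nu,\mu)\big[(u-g_\mu)(\nu)-(u-g_\mu)(\mu)\big]\,dF(\nu)\,dF(\mu)\ge0. \tag{12}
$$
It remains to show that $u$ agrees almost everywhere with a rent schedule.

*Step 2: convex envelopes.* Let $g$ be one of the finitely many functions for which $T_g=\{\mu:g_\mu=g\}$ has positive measure. Put $f=u-g$. For $\mu\in\Delta^\circ$, define
$$
h_g(\mu)=\inf\Big\{\int fp\,dF:\ p\text{ is a bounded probability density with }\int\nu\,p(\nu)\,dF(\nu)=\mu\Big\}.
$$
The means of such densities form a convex subset of $\Delta^\circ$. It is dense by full support, so it equals $\Delta^\circ$. Hence $h_g<\infty$. Being convex, $h_g$ is either identically $-\infty$ or finite and continuous.

We claim that $f\le h_g$ almost everywhere on $T_g$. Otherwise, for some rational $y$, the set $E=\{\mu\in T_g:h_g(\mu)<y<f(\mu)\}$ has positive measure. The open set $\{h_g<y\}$ is a countable union of closed full-dimensional simplices. One of them, say $\Sigma$, has $F(E\cap\Sigma)>0$.

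At each vertex of $\Sigma$, choose a bounded density with that mean and with $\int fp\,dF<y$. For $\mu\in\Sigma$, let $p_\mu$ mix these densities according to the barycentric coordinates of $\mu$. Then
$$\lambda(\nu,\mu)=p_\mu(\nu)\,\mathbf 1\{\mu\in E\cap\Sigma\}$$
is a coarsening that violates (12). This proves the claim, and it shows that $h_g$ is finite.

Next, any affine function $\alpha\le h_g$ satisfies $\int\alpha p\,dF\le\int fp\,dF$ for every bounded density $p$. So $\alpha\le f$ almost everywhere. Since $h_g$ is the supremum of countably many such functions, $h_g\le f$ almost everywhere.

*Step 3: the rent schedule.* Let $\tilde u=\max_g(g+h_g)$, which is finite and convex on $\Delta^\circ$. By Step 2, $\tilde u=u$ almost everywhere, so $\operatorname{sd}(\tilde u)\le\|u\|\le s$. For almost every $\mu\in T_g$ we have $\tilde u(\mu)=g(\mu)+h_g(\mu)$. A supporting affine function of $h_g$ at $\mu$ then provides the bet required by (IC). ∎

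### D.3 Completing the proof

Let $s$ be the limit inferior in Lemma 3. By Lemmas 3 and 4, some rent schedule $u$ has $\operatorname{sd}(u)\le s$. Since $\delta$ in Proposition 3 is arbitrary,
$$
\sigma\le\operatorname{sd}(u)\le s\le\limsup_N\frac{\mathrm{OPT}_N-N\bar K}{\Lambda_N}\le\sigma .
$$
This proves the expansion and shows that the infimum in (2) is attained. Contracts (3) attain the expansion when $\delta$ tends to zero slowly enough. Proposition 3 does not use Assumption 2.

Lemma 3 gives $\sup_\lambda G(\lambda)/\|\psi_\lambda\|\le\sigma$, and also $G(\lambda)\le0$ when $\|\psi_\lambda\|=0$. The supremum is nonnegative by Jensen's inequality. Applying Lemma 4 with $s$ equal to this supremum gives the reverse inequality.

If $q(\mu)\in\{0,1\}$ almost everywhere, constants are rent schedules and $\sigma=0$. Conversely, if $\sigma=0$, a minimizing rent schedule is constant, by continuity and full support. Then (IC) says that, for almost every $\mu$, the convex function $g_\mu$ is touched from above by an affine function at the interior point $\mu$. This forces $g_\mu$ to be affine. But when $0<q(\mu)<1$, the function $g_\mu$ is strictly convex in $\nu_{i(\mu)}$ near $\mu$. Hence such priors have probability zero. ∎
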